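\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\CM}{\mathcal M}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Tor}{Tor}

\title{Counting torsion points in definably compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Otero and Peterzil: the torsion
points of a definably compact group do not lie in any definable subset
of smaller dimension. The proof is a counting argument. Besides basic
o-minimality, it needs only the number of $m$-torsion points of a
definably connected, definably compact abelian group.
\end{abstract}

\section{Introduction}

This note contains a new proof of the following result.

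\begin{thm}[Otero and Peterzil \cite{OP}]\label{main}
Suppose that $\CM$ is an o-minimal expansion of a real closed field
and that $G$ is a definably compact group definable in $\CM$. Then
every definable $X\sub G$ with $\dim(G\setminus X)<\dim G$ has an
element of finite order.
\end{thm}

The problem was raised in \cite[Section 10]{HPP1}, after Edmundo and
Otero \cite{EO} had computed the torsion subgroups in the abelian
case. For abelian groups, the solution in \cite{OP} develops a theory
of $G$-linear sets and locally definable subgroups, and then applies
the fundamental group and the cohomology ring. For general groups it
adds maximal tori, the structure of semisimple groups and a case of
compact domination. The theorem also follows from the full compact
domination conjecture of \cite{HPP1}, later proved in \cite{HP} and
\cite{HPP2}. From all this we keep only the torsion count of
\cite{EO} (Fact \ref{count} below), which is used in \cite{OP} as well.

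The idea is as follows. Let $A$ be abelian, definably compact and
definably connected, of dimension $n$, and let $U$ be a definable set
of representatives for $A$ modulo its $2$-torsion. If $m$ is a power
of $2$, then $O(m\log m)$ random translates of $U$ distinguish all the
$m^n$ points killed by $m$. But $N$ translates of $U$ cut a
$d$-dimensional definable set into only $O(N^d)$ pieces. Hence a set
that contains all these points, for every $m$, has dimension $n$. The
general case follows by looking at the double centralizer of a generic
element.

Several ingredients have earlier sources. The bound $O(N^d)$ is the
o-minimal VC-density bound of Wilkie (unpublished) and Johnson and
Laskowski \cite{JL}; see also \cite[Theorem 6.1]{ADHMS}. Separating
points by a random sample is Dudley's method for packing bounds
\cite{D}, and Alon, Fox and Zhao \cite{AFZ} applied packing bounds to
the translates of a subset of a finite abelian group. A set like $U$
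is used in \cite{HPP1} to show that $G^{00}$ is torsion-free.
Lemma \ref{rigid} is a form of a rigidity theorem of Peterzil and
Starchenko \cite[Corollary 5.2]{PS}. We prove what we need of each of
these.

\section{Patterns of definable relations}

Throughout, $\CM$ is an o-minimal structure with universe $M$, and
definable sets are subsets of powers of $M$ defined with parameters.
For cell decomposition and dimension we refer to \cite{vdD}.

\begin{definition}
Let $R\sub Y\times Z$ and $\bar b=(b_1,\dots,b_N)\in Z^N$, where
$N\geq 1$. The \emph{$R$-pattern of $y\in Y$ over $\bar b$} is the set
$\{i: R(y,b_i)\}$.
\end{definition}

\begin{lem}\label{patterns}
Let $Y,Z$ and $R\sub Y\times Z$ be definable, with $\dim Y=d\geq 0$.
There is a constant $c$ such that, for all $N\geq 1$ and
$\bar b\in Z^N$, the points of $Y$ have at most $cN^d$ different
$R$-patterns over $\bar b$.
\end{lem}

\begin{proof}
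Since $Y$ is a finite union of cells, each of which injects definably
into $M^d$, it is enough to treat $Y=M^d$. We use induction on $d$,
for all $Z$ and $R$ at once. The case $d=0$ is trivial.

Let $d>0$ and write $y=(x,t)\in M^{d-1}\times M$. By uniform
finiteness there are definable functions
$f_1,\dots,f_r\colon M^{d-1}\times Z\to M$, with $r\geq1$, whose
values at $(x,b)$ include all boundary points of $\{t:R(x,t,b)\}$. For
each $j\leq r$ consider the three definable relations between
$x\in M^{d-1}$ and $(b,b')\in Z^2$ which say that $R(x,t,b)$ holds,
respectively,
\begin{itemize}
\item for $t=f_j(x,b')$;
\item for all $t<f_j(x,b')$ sufficiently close to $f_j(x,b')$;
\item for all $t>f_j(x,b')$ sufficiently close to $f_j(x,b')$.
\end{itemize}
By induction, one constant $c'$ works for all these $3r$ relations.

Fix $\bar b$. For a given $x$, the points $f_j(x,b_i)$ divide $M$ into
finitely many points and open intervals, and on each of these the
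$R$-pattern of $(x,t)$ does not depend on $t$. Every interval has some
$f_j(x,b_i)$ as an endpoint. So for each $(x,t)$ there are an index
$i\leq N$ and one of the $3r$ relations, say $R'$, such that the
$R$-pattern of $(x,t)$ over $\bar b$ equals the $R'$-pattern of $x$
over $((b_1,b_i),\dots,(b_N,b_i))$. This leaves at most
$3rN\cdot c'N^{d-1}$ possibilities.
\end{proof}

\section{The main theorem: commutative groups}

From now on $\CM$ expands a real closed field. We use the following
basic properties of a definable group $H$ (see \cite{P}). It has a
smallest definable subgroup of finite index, $H^0$, which is definably
connected and is defined over the same parameters as $H$. A definable
subgroup of dimension $\dim H$ contains $H^0$. Definable subgroups are
closed, so they are definably compact if $H$ is.

We write $\Tor(H)$ for the set of torsion points of $H$. In this
section groups are abelian and written additively, and
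$A[m]=\{a\in A:ma=0\}$.

\begin{fact}[{\cite[Theorem 1.1]{EO}}]\label{count}
If $A$ is a definably compact, definably connected abelian group of
dimension $n$, then $|A[m]|=m^n$ for all $m\geq 1$.
\end{fact}

The next theorem is a quantitative version of
\cite[Theorem 4.1]{OP}. The case $p=2$ is enough for
Theorem \ref{main}.

\begin{thm}\label{abelian}
Let $A$ and $n$ be as in Fact \ref{count}, let $p$ be a prime, and let
$Y\sub A$ be definable, of dimension $d\geq0$. There is a constant $c$
such that
$$|Y\cap A[m]|\leq c\,(m\log m)^d\qquad\text{for } m=p,p^2,p^3,\dots$$
In particular, if $Y$ contains all points of $p$-power order, then
$d=n$.
\end{thm}

We need one lemma on finite groups.

\begin{lem}\label{separate}
Let $m$ be a power of $p$, and let $\Gamma\neq 0$ be a finite abelian
group with $m\Gamma=0$. Suppose that $V\sub\Gamma$ meets each coset of
$\Gamma[p]$ in exactly one point. If
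$N\geq 2m\,|\Gamma[p]|\log|\Gamma|$, then there are
$b_1,\dots,b_N\in\Gamma$ such that the sets $\{i:x+b_i\in V\}$, for
$x\in\Gamma$, are pairwise distinct.
\end{lem}

\begin{proof}
Fix distinct $x,y\in\Gamma$. Put $a=y-x$ and
$$E=\{z\in V: z+a\notin V\}.$$
Some multiple $ja$, with $1\leq j<m$, has order $p$. For every
$v\in V$, the progression $v,v+a,\dots,v+ja$ starts in $V$ and ends
outside $V$, so one of its first $j$ terms lies in $E$. Thus $j$
translates of $E$ cover $V$, and
$$|E|\geq |V|/m=\varepsilon|\Gamma|,\qquad\text{where }
\varepsilon=\frac1{m\,|\Gamma[p]|}.$$

Choose $b_1,\dots,b_N\in\Gamma$ independently and uniformly at random.
For each $i$ we have $x+b_i\in E$ with probability at least
$\varepsilon$, and in that case $x+b_i\in V$ and $y+b_i\notin V$. So
$x$ and $y$ give the same set with probability at most
$(1-\varepsilon)^N\leq e^{-\varepsilon N}\leq|\Gamma|^{-2}$. There are
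fewer than $|\Gamma|^2$ pairs $x\neq y$, so some choice of the $b_i$
works for all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
We may assume that $n>0$. Let $U$ be the set of $a\in A$ that are
lexicographically least in the finite set $a+A[p]$, and let $R(y,b)$
be the relation $y+b\in U$ on $Y\times A$. Both are definable, and
neither depends on $m$.

Given $m$, apply Lemma \ref{separate} to $\Gamma=A[m]$ and
$V=U\cap A[m]$. By Fact \ref{count} we can take
$N=\lceil 2np^n\,m\log m\rceil$. We obtain $\bar b\in A[m]^N$ over
which the points of $Y\cap A[m]$ have pairwise distinct $R$-patterns.
By Lemma \ref{patterns},
$$|Y\cap A[m]|=O(N^d)=O\big((m\log m)^d\big),$$
with constants independent of $m$. If $Y$ contains every $A[p^k]$,
then the left side equals $m^n$, and letting $m\to\infty$ gives $d=n$.
\end{proof}

\begin{cor}\label{cosets}
Let $A$ be a definably compact abelian group, not necessarily
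definably connected, and let $Y$ be definable with
$\Tor(A)\sub Y\sub A$. Then $Y$ meets every coset of $A^0$ in a set of
dimension $\dim A$.
\end{cor}

\begin{proof}
Let $a\in A$ and $l=[A:A^0]$. Multiplication by $l$ on $A^0$ has
finite kernel, so its image has full dimension and equals $A^0$.
Choose $a'\in A^0$ with $la'=la$. Then $t=a-a'$ is a torsion point of
$a+A^0$. Hence $(Y-t)\cap A^0$ contains $\Tor(A^0)$, and it has
dimension $\dim A$ by Theorem \ref{abelian}. Now translate by $t$.
\end{proof}

\section{The main theorem: arbitrary groups}

Dimension and definable compactness are preserved in elementary
extensions. So is an inclusion $\Tor(G)\sub Y$, which amounts to one
first-order sentence for each order. We therefore assume in this
section that $\CM$ is sufficiently saturated and homogeneous. Groups
are now written multiplicatively.

\begin{lem}\label{rigid}
If a definably compact abelian group $A$ is defined over a finite
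tuple $g$, then so is every definable subgroup $B$ of $A$.
\end{lem}

\begin{proof}
Let $\sigma$ be an automorphism of $\CM$ fixing $g$. For each $m$, the
set $\{a\in A:a^m=1\}$ is finite, by Fact \ref{count} applied to
$A^0$. Since $\sigma$ preserves this set and its lexicographic order,
it fixes the set pointwise. So the definable subgroup
$B\cap\sigma(B)$ contains $\Tor(B)$. By Corollary \ref{cosets} it has
the same dimension as $B$, hence contains $B^0$, and it meets every
coset of $B^0$ in $B$. Therefore $B\sub\sigma(B)$. The same holds for
$\sigma^{-1}$, so $\sigma(B)=B$. Being definable and invariant over
$g$, the set $B$ is $g$-definable.
\end{proof}

Theorem \ref{main} is the following statement applied to
$Y=G\setminus X$.

\begin{thm}\label{general}
If $G$ is a definably compact group and $Y$ is a definable set with
$\Tor(G)\sub Y\sub G$, then $\dim Y=\dim G$.
\end{thm}

\begin{proof}
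After naming parameters, $G$ and $Y$ are $\emptyset$-definable. For
$x\in G$ let $A_x=C_G(C_G(x))$, which is the center of $C_G(x)$. This
is an $x$-definable, definably compact abelian group containing $x$.
If $y\in A_x$, then $C_G(x)\sub C_G(y)$, and so $A_y\sub A_x$.

Take $g\in G$ with $\dim(g)=\dim G$. By Corollary \ref{cosets}, the
$g$-definable set $Y\cap gA_g^0$ has dimension $\dim A_g$. Choose $h$
in this set with
$$\dim(h/g)=\dim A_g.$$
The subgroup $A_h$ of $A_g$ is $g$-definable, by Lemma \ref{rigid}. It
contains $h$, so $\dim A_h\geq\dim(h/g)=\dim A_g$. It follows that
$A_g^0\sub A_h$, and thus $g\in hA_g^0\sub A_h$. As $A_h$ is also
$h$-definable,
$$\dim(g/h)\leq\dim A_h\leq\dim A_g=\dim(h/g).$$
Finally, by additivity of dimension,
$$\dim Y\geq\dim(h)=\dim(g)+\dim(h/g)-\dim(g/h)\geq\dim(g)=\dim G.
\qedhere$$
\end{proof}

\begin{rk}
The field was needed only for Fact \ref{count}. By
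\cite[Theorem 1.1(b)]{EMPRT} that fact holds in every o-minimal
structure, so the same proofs give Theorems \ref{main}, \ref{abelian}
and \ref{general} in this generality.
\end{rk}

\begin{thebibliography}{99}

\bibitem{AFZ} N. Alon, J. Fox and Y. Zhao, Efficient arithmetic
regularity and removal lemmas for induced bipartite patterns,
\emph{Discrete Anal.} (2019), Paper No.~3.

\bibitem{ADHMS} M. Aschenbrenner, A. Dolich, D. Haskell, D. Macpherson
and S. Starchenko, Vapnik--Chervonenkis density in some theories
without the independence property, I, \emph{Trans. Amer. Math. Soc.}
368 (2016), 5889--5949.

\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal
Structures}, Cambridge University Press, 1998.

\bibitem{D} R. M. Dudley, Central limit theorems for empirical
measures, \emph{Ann. Probab.} 6 (1978), 899--929.

\bibitem{EMPRT} M. J. Edmundo, M. Mamino, L. Prelli, J. Ramakrishnan
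and G. Terzo, On Pillay's conjecture in the general case,
\emph{Adv. Math.} 310 (2017), 940--992.

\bibitem{EO} M. J. Edmundo and M. Otero, Definably compact abelian
groups, \emph{J. Math. Log.} 4 (2004), 163--180.

\bibitem{HPP1} E. Hrushovski, Y. Peterzil and A. Pillay, Groups,
measures, and the NIP, \emph{J. Amer. Math. Soc.} 21 (2008), 563--596.

\bibitem{HPP2} E. Hrushovski, Y. Peterzil and A. Pillay, On central
extensions and definably compact groups in o-minimal structures,
\emph{J. Algebra} 327 (2011), 71--106.

\bibitem{HP} E. Hrushovski and A. Pillay, On NIP and invariant
measures, \emph{J. Eur. Math. Soc.} 13 (2011), 1005--1061.

\bibitem{JL} H. R. Johnson and M. C. Laskowski, Compression schemes,
stable definable families, and o-minimal structures,
\emph{Discrete Comput. Geom.} 43 (2010), 914--926.

\bibitem{OP} M. Otero and Y. Peterzil, $G$-linear sets and torsion
points in definably compact groups, \emph{Arch. Math. Logic} 48
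(2009), 387--402. Numbering refers to arXiv:0708.0532.

\bibitem{PS} Y. Peterzil and S. Starchenko, Definable homomorphisms of
abelian groups in o-minimal structures, \emph{Ann. Pure Appl. Logic}
101 (2000), 1--27.

\bibitem{P} A. Pillay, On groups and fields definable in o-minimal
structures, \emph{J. Pure Appl. Algebra} 53 (1988), 239--255.

\end{thebibliography}

\end{document}
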